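\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\om}{\underline{\omega}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}
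\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Jacobi forms of weight one in positive characteristic]{Jacobi forms of weight one on $\Gamma_0(N)$ in every characteristic prime to $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li and Wang found all levels $N$ for which there is no complex Jacobi form of weight one and positive index on $\Gamma_0(N)$. We solve the same problem over every field in which $N$ is invertible. The characteristic may be two or may divide the index, in which cases the theta decomposition breaks down. In odd characteristic, we prove that every Jacobi form of weight one lifts to characteristic zero with the same index and level. In characteristic two this is false, and we give a dimension formula for all indices and all odd levels. As an application, a weakly holomorphic Jacobi form of weight one on $\SL_2(\ZZ)$ with integral polar part has integral Fourier coefficients.
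\end{abstract}

\maketitle

\section{Introduction}

The smallest weight of a non-constant holomorphic Jacobi form, in the sense of Eichler and Zagier \cite{EZ85}, is one. Let $J_{1,m}(N)$ be the complex space of such forms of index $m\geq1$ on $\Gamma_0(N)$. Skoruppa \cite{Sko85} showed that this space is zero for $N=1$, and Ibukiyama and Skoruppa \cite{IS07} showed the same for squarefree $N$ prime to $m$. Cheng, Duncan and Harvey \cite{CDH18} found non-zero examples, as well as further vanishing results for use in umbral moonshine. Li and Wang \cite[Theorems 1.1 and 1.2]{LW24} then proved the following two criteria, in which $\ell$ runs over the primes congruent to $3$ modulo $4$.
\begin{enumerate}
\item[(A)] $J_{1,m}(N)=0$ for all $m$ if and only if $32\nmid N$ and no $\ell^2$ divides $N$.
\item[(B)] $J_{1,m}(N)=0$ for all $m$ prime to $N$ if and only if $64\nmid N$ and no $\ell^3$ divides $N$.
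\end{enumerate}
They also computed $\dim J_{1,m}(N)$ when $m$ is squarefree or prime to $N$.

Jacobi forms are sections of line bundles on elliptic curves, so they make sense over any $\ZZ[1/N]$-algebra $R$ (see Kramer \cite{Kra95} and Definition \ref{def:Jacobi}). We write $J_{1,m}(N;R)$ for the resulting module. Concretely, a holomorphic form in characteristic $p$ is the reduction of a weakly holomorphic form, possibly of higher level, whose polar coefficients at all cusps are divisible by $p$. Vanishing modulo $p$ implies vanishing over $\CC$, but there is no formal reason for the converse. Elliptic modular forms of weight one, for instance, need not lift: Buzzard \cite{Buz12} gives an example of level $82$ in characteristic $199$. For Jacobi forms there is a further obstacle. The results above all rest on the theta decomposition and the Serre--Stark theorem \cite{SS77}. If $p\mid 2m$, the Weil representation has $p$ in its denominators, and the problem is no longer one about modular forms of weight $1/2$ modulo $p$.

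Our first theorem extends (A), (B) and Skoruppa's theorem to all fields in which the level is invertible.

\begin{theorem}\label{MTH1}
Let $\KK$ be a field in which $N$ is invertible.
\begin{enumerate}
\item $J_{1,m}(N;\KK)=0$ for all $m\geq 1$ if and only if $\operatorname{char}\KK\neq2$, $32\nmid N$, and $\ell^2\nmid N$ for every prime $\ell\equiv3\bmod4$.
\item $J_{1,m}(N;\KK)=0$ for all $m\geq1$ prime to $N$ if and only if $\operatorname{char}\KK\neq2$, $64\nmid N$, and $\ell^3\nmid N$ for every prime $\ell\equiv3\bmod4$.
\item $J_{1,m}(1;\KK)=0$ unless $\operatorname{char}\KK=2$ and $m=f^2$ is a square. In that case the space is spanned by $\sum_{x\in\ZZ}q^{x^2}\zeta^{2fx}$.
\end{enumerate}
\end{theorem}

This is deduced from (A), (B) and the next two theorems, which treat every pair $(m,N)$.

\begin{theorem}\label{MTH2}
For all $m,N\geq1$ and every $\ZZ[1/2N]$-algebra $R$,
$$
J_{1,m}(N;R)=J_{1,m}\big(N;\ZZ[1/2N]\big)\otimes R.
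$$
In particular, $\dim J_{1,m}(N;\FF_p)=\dim J_{1,m}(N)$ for every odd prime $p\nmid N$, whether or not $p$ divides $m$.
\end{theorem}

The answer in characteristic two is different. The \emph{content} of an even lattice $(L,Q)$ is the greatest common divisor of the values of $Q$. Let $\cL(m,N)$ be the set of isometry classes of pairs $(L,v)$, where $L$ is an even positive-definite lattice of rank two with squarefree content and level dividing $N$, and $v\in L$ satisfies $Q(v)=m$. Thus $Q$ is $c$ times a primitive binary form of discriminant $D$, with $c$ squarefree and $cD\mid N$. Let $\omega(n)$ be the number of primes dividing $n$. Put $\delta(n)=0$ if one of them is $3$ modulo $4$, and $\delta(n)=1$ otherwise.

\begin{theorem}\label{MTH3}
Let $N$ be odd, let $\KK$ be a field of characteristic two, and let $m_0$ be the squarefree part of $m$. Then
$$
\dim J_{1,m}(N;\KK)=|\cL(m,N)|+\sum_{\substack{b\geq1\\ m_0b^2\mid\gcd(m,N)}}\Big(\delta(b)-\big(1-\delta(N)\big)\big(\omega(N)-\omega(b)\big)\Big).
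$$
\end{theorem}

For example, $J_{1,9}(9;\FF_2)$ and $J_{1,7}(27;\FF_2)$ have dimension two, while the corresponding complex spaces have dimension one.

The main step is Theorem \ref{th:theta}: in any characteristic $p$, a Jacobi form of weight one and level prime to $p$ is the reduction of a combination of binary theta series. We call a Fourier coefficient $c(n,r)$ \emph{regular} if $4nm-r^2$ is prime to $p$. Forms without regular coefficients are classified geometrically, by descent along Frobenius and Verschiebung. The regular coefficients are realized as exponents of twisted Borcherds products. Reducing such a product modulo the twisting prime shows that only finitely many square classes of $4nm-r^2$ occur. Fourier analysis on $\QQ_\ell$ then shows that the coefficients are periodic in each class. It remains to compute local invariants of Weil representations modulo $p$.

The last step follows the local method of \cite{Sko85,Sko08,LW24}. Twisted Borcherds products, and their use in relating coefficients of weight $1/2$ to Heegner divisors in the Jacobian, come from Bruinier and Ono \cite{BO10}. We twist by the genus character of \cite{GKZ87} in the manner of Alfes and Ehlen \cite{AE13}. At primes not dividing the level, our periodicity argument is a variant of arguments of Bruinier \cite{Bru99} and Radu \cite{Rad12}. For other characterizations of theta series by congruences, see Dicks \cite{Dic20} and W.~Wang \cite{Wan26}.

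Since no prime is excluded when $N=1$, we obtain an application over $\ZZ$. An integrality criterion in weight $0$, where the theta coefficients have negative weight, is given in the appendix of \cite{SWW26}.

\begin{corollary}\label{cor:integral}
Let $\sum c(n,r)q^n\zeta^r$ be a weakly holomorphic Jacobi form of weight one and index $m\geq1$ on $\SL_2(\ZZ)$. If $c(n,r)\in\ZZ$ whenever $4nm<r^2$, then $c(n,r)\in\ZZ$ for all $n$ and $r$.
\end{corollary}

We do not treat characteristics dividing $N$, where one would first have to choose a model of the modular curve.

Section \ref{sec:prelim} sets up Jacobi forms modulo $p$. Section \ref{sec:Frobenius} classifies the forms without regular coefficients. Sections \ref{sec:Borcherds} and \ref{sec:theta} study the regular coefficients and prove Theorem \ref{th:theta}. The local invariants are computed in Section \ref{sec:invariants}, and the results stated above are proved in Section \ref{sec:dimension}.

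\section{Weil representations and Jacobi forms modulo $p$}\label{sec:prelim}

We write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $\zeta=e(z)$ and $\theta(\tau)=\sum_{x\in\ZZ}q^{x^2}$. Fix a prime $p$. Let $\Lambda\subset\CC$ be the localization, at a prime above $p$, of the ring generated by the roots of unity of order prime to $p$. It is a discrete valuation ring with uniformizer $p$ and residue field $k=\overline{\FF}_p$. Congruences without a modulus are taken modulo $p\Lambda$.

The Weil representation of $\Mp_2(\ZZ)$ attached to a discriminant form $(D,Q)$ is given by
$$
\rho_D(T)\ee^\mu=e\big(Q(\mu)\big)\ee^\mu,\qquad
\rho_D(S)\ee^\mu=\Big(\sum_{\beta\in D}e\big(Q(\beta)\big)\Big)^{-1}\sum_{\beta\in D}e\big(-(\mu,\beta)\big)\ee^\beta .
$$
Its matrices have entries in $\Lambda$ if $p\nmid|D|$. If the level of $D$ divides $M$, then $\rho_D$ is trivial on $\Gamma(M)$, which in odd signature is lifted to $\Mp_2(\ZZ)$ by the multiplier of $\theta$.

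Let $\om$ be the Hodge bundle, let $\vartheta$ be the odd Jacobi theta function, and put
$$
\phi_{-2,1}=\frac{\vartheta^2}{\eta^6}=(\zeta-2+\zeta^{-1})\prod_{n\geq1}\frac{(1-q^n\zeta)^2(1-q^n\zeta^{-1})^2}{(1-q^n)^4}.
$$
Division by $\phi_{-2,1}^m$ turns a Jacobi form of index $m$ into an elliptic function. The following definition therefore agrees with the usual one over $\CC$.

\begin{definition}\label{def:Jacobi}
Let $R$ be a $\ZZ[1/N]$-algebra. A \emph{weakly holomorphic Jacobi form} of weight $w$ and index $m\geq 1$ on $\Gamma_0(N)$ over $R$ assigns to every elliptic curve $E$ over an $R$-scheme, with a cyclic subgroup of order $N$, a section of $\cO_E(2m[0])\otimes\om^{w+2m}$, compatibly with base change. Its \emph{Fourier expansions} $\sum c(n,r)q^n\zeta^r$ are its values on the Tate curve, with all level structures, multiplied by $\phi_{-2,1}^m$. The form is \emph{holomorphic} if $c(n,r)=0$ for $4nm<r^2$ in every expansion. The holomorphic forms make up $J_{w,m}(N;R)$.
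\end{definition}

Forms on $\Gamma(M)$, which we call forms of level $M$, are defined in the same way. We always take $M\geq3$ prime to $p$. The curve $Y(M)$ over $\Lambda$ is smooth and affine with geometrically connected fibres \cite{KM85}, and the direct image of $\cO_E(2m[0])$ is locally free and commutes with base change. Hence a form $\phi$ of level $M$ over $k$ is determined by one Fourier expansion. Moreover, it is the reduction of a complex weakly holomorphic form $\tilde\phi$ of level $M$ with coefficients in $\Lambda$ at all cusps. We call $\tilde\phi$ a \emph{weak lift} of $\phi$.

Let $\cW_m$ be the space of holomorphic forms over $k$ of weight one, index $m$ and any level prime to $p$. The group $\SL_2(\ZZ)$ acts on it, and $J_{1,m}(N;k)=\cW_m^{\Gamma_0(N)}$ for $p\nmid N$.

\begin{lemma}\label{lem:basic}
Let $\phi$ be a holomorphic form of weight $w$ and index $m$ over $k$.
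\begin{enumerate}
\item Apply to $\tilde\phi$ compositions of the substitutions
$$
\tilde\phi(a\tau+b,a'z),\qquad e\big(m(\lambda^2\tau+2\lambda z)\big)\tilde\phi(\tau,z+\lambda\tau+\mu),
$$
with $b,\lambda,\mu\in\ZZ_{(p)}$ and positive $a,a'\in\ZZ_{(p)}^\times$. If a $\Lambda$-linear combination of such functions, all of index $m'$, satisfies the elliptic transformation law, then it is a weak lift of a holomorphic form over $k$.
\item Substituting an element of $k^\times$ for $\zeta$ in $\phi$ gives a holomorphic modular form over $k$ of weight $w$ and level prime to $p$.
\item If $w\leq0$, then $\phi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions in (1) are invariant under $\Gamma(M')$ for some $M'$ prime to $p$. Every element of $\GL_2^+(\ZZ_{(p)})$ is an element of $\SL_2(\ZZ)$ times an upper triangular matrix. So their expansions at any cusp arise from expansions of $\tilde\phi$ by substitutions of the same kind, up to units of $\Lambda$. These substitutions multiply the coefficients by units and preserve the sign of $4nm-r^2$. This proves (1). Setting $z=0$ in $\tilde\phi(\tau,z+\mu)$ gives (2). If $w\leq0$, all forms in (2) are constant, so $c(n,r)=0$ for $n>0$. The relation $c(n,r)=c(n+r+m,r+2m)$ now gives (3).
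\end{proof}

Let $\phi\in\cW_m$. With $\theta_{m,\mu}=\sum_{r\equiv\mu\,(2m)}q^{r^2/4m}\zeta^r$, write
$$
\tilde\phi=\sum_{\mu\bmod2m}h_\mu\theta_{m,\mu},\qquad h=\sum_\mu h_\mu\ee^\mu=\sum_sc_h(s)q^s .
$$
We call $h$ the \emph{theta vector} of $\tilde\phi$, and $s=n-r^2/4m$ the \emph{exponent} of $c(n,r)$. The exponent and the coefficient are \emph{regular} if $4ms\in\ZZ_{(p)}^\times$. When $p\mid2m$, this means $p\nmid r$.

Write $m=p^\nu m_1$ with $p\nmid m_1$. Split $(\ZZ/2m\ZZ,-\mu^2/4m)$ as $B\oplus B'$, where $B$ is the $p$-part. For $\gamma\in\Mp_2(\ZZ)$, the theta vector of $\tilde\phi|\gamma$ is
\begin{equation}\label{eq:hgamma}
h^\gamma=(\rho_B\otimes\rho_{B'})(\gamma)^{-1}\,h|_{1/2}\gamma .
\end{equation}
By Lemma \ref{lem:basic}(1), for each $\beta'\in B'$ the function
\begin{equation}\label{eq:reduce}
\sum_{\beta\in B}h_{\beta+\beta'}(\tau/m_1)\,\theta_{m,\beta}(\tau/m_1,z/m_1)
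\end{equation}
reduces to an element of $\cW_{p^\nu}$. By the same lemma, $h(\tau+b)$ defines an element of $\cW_m$ for $b\in4m\ZZ_{(p)}$, because $e(bs)$ is then periodic in $(n,r)$ with period prime to $p$.

\section{Jacobi forms without regular coefficients}\label{sec:Frobenius}

Let $\cW_m^0\subset\cW_m$ be the subspace of forms whose regular coefficients at the cusp $\infty$ vanish. In this section we determine $\cW_m^0$.

We begin with $p=2$. Take a local Weierstrass equation $y^2+a_1xy+a_3y=x^3+\cdots$. In characteristic two, $a_1$ is the Hasse invariant, which has weight one and expansion $1$, and $\Delta\equiv a_3^4\bmod a_1^3$. The division polynomial $\varpi=2y+a_1x+a_3$ is a section of $\cO_E(3[0])\otimes\om^3$ over $\ZZ$, and it vanishes identically on no fibre.

\begin{lemma}\label{lem:two}
Let $p=2$. Then $\theta_{1,0}\in J_{1,1}(1;\FF_2)$. For any $\phi=h_0\theta_{1,0}+h_1\theta_{1,1}\in\cW_1$, the series $h_1\eta^6$ is a modular form of weight $4$ over $k$.
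\end{lemma}

\begin{proof}
Modulo $2$, $\varpi=a_1x+a_3$ has a pole of order at most two, so it is a form of weight one and index one. Its expansion $\pm\eta^3\vartheta(\tau,2z)/\vartheta(\tau,z)^2$ reduces to
$$
\prod_{n\geq1}(1-q^{2n})(1+q^{2n-1}\zeta^2)(1+q^{2n-1}\zeta^{-2})=\theta_{1,0}.
$$
The section attached to $\phi$ is locally $g=\alpha x+\beta$, where $\alpha$ is a global form of weight one. So $G=a_1g+\alpha\varpi$ is constant on the fibres, and is a form of weight $4$. Its expansion satisfies $\phi+\alpha\theta_{1,0}=G\phi_{-2,1}=G\eta^{-6}\theta_{1,1}$, whence $G=h_1\eta^6$.
\end{proof}

\begin{proposition}\label{prop:W0}
\begin{enumerate}
\item If $p^2\mid m$, then $\cW_m^0=\{\phi(\tau,pz):\phi\in\cW_{m/p^2}\}$.
\item If $p=2$ and $m$ is odd, then $\cW_m^0$ is spanned by the $\theta_{m,\mu}$ with $\mu$ even.
\item In all other cases $\cW_m^0=0$.
\end{enumerate}
In particular, $\cW_m^0$ is stable under $\SL_2(\ZZ)$.
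\end{proposition}

\begin{proof}
(1) One inclusion is clear. Let $m=p^2m'$ and $\phi\in\cW_m^0$. Factor multiplication by $p$ on the universal curve over $Y(M)_k$ as
$$
E\xrightarrow{\ \mathrm{Fr}\ }E^{(p)}\xrightarrow{\ V\ }E ,
$$
and put $\mathcal N=\cO_E(2m'[0])\otimes\om^{1+2m'}$. The quotient $\phi_{-2,1}(\tau,pz)/\phi_{-2,1}^{p^2}$ is the square of the $p$-th division polynomial. Hence $g=\phi/\phi_{-2,1}(\tau,pz)^{m'}$ is a section of $[p]^*\mathcal N$. Its expansion involves only powers of $\zeta^p$, so its derivative along the fibres is zero. Therefore $g=\mathrm{Fr}^*g_1$ for a rational section $g_1$ of $V^*\mathcal N$, and $g_1$ is regular because $\mathrm{Fr}$ is faithfully flat.

The group scheme $\ker V$ acts on the sections of $V^*\mathcal N$, and its invariants are the sections of $\mathcal N$. It is Cartier dual to $\ker\mathrm{Fr}$. So the action is a module structure over the coordinate ring of $\ker\mathrm{Fr}$, and the invariants are the sections killed by the augmentation ideal $I$. We have $I^p=0$ and $I^j/I^{j+1}=\om^j$ for $j<p$. Suppose $g_1\neq0$, and let $j$ be maximal with $I^jg_1\neq0$. Multiplication by $g_1$ is a non-zero map from $\om^j$ to the invariants. This is a non-zero weakly holomorphic form $\phi'$ of weight $1-j$ and index $m'$.

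At any cusp, write the expansion of $\phi$ as $\phi_1(q,\zeta^p)$. On the Tate curve, $V$ is the projection $\mathbb G_m/q^{p\ZZ}\to\mathbb G_m/q^{\ZZ}$, and a generator of its kernel acts by
$$
\sigma:\phi_1\longmapsto q^{m'}\zeta^{2m'}\phi_1(q,q\zeta).
$$
The coordinate $X$ of $\ker\mathrm{Fr}=\mu_p$ acts as some $\sigma^i$, and $X-1$ gives the standard basis of $\om$. Thus $\phi'$ has expansion $(\sigma^i-1)^j\phi_1$. Since $\sigma$ preserves $4nm'-r^2$, the form $\phi'$ is holomorphic. Lemma \ref{lem:basic}(3) forces $j=0$, and so $\phi(\tau,z)=\phi'(\tau,pz)$.

For (2) and (3) we may assume $m=p^\nu$ with $\nu\leq1$, by \eqref{eq:reduce}. Let $\phi\in\cW_m^0$, and let $g$ be the corresponding section.

\emph{The case $p$ odd, $\nu=0$.} By \eqref{eq:hgamma}, $h_\mu^2$ reduces to a holomorphic modular form of weight one. It is killed by $q\,d/dq$. Katz \cite{Kat77} proved that $q\,d/dq$ does not kill a form whose weight is prime to $p$ and which is not divisible by the Hasse invariant. A non-zero form of weight $1<p-1$ has both properties, so $h_\mu\equiv0$.

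\emph{The case $p$ odd, $\nu=1$.} The form \eqref{eq:reduce} is $f\theta_{p,0}$ for some $q$-series $f$. Suppose $f\neq0$. Setting $z=0$ and $z=1/4$ shows that $f\theta(\tau)^p$ and $f\theta(\tau+\frac12)^p$ are sections of $\om$ on some $X(M)_k$ with $4\mid M$. If $d$ is the degree of $X(M)$ over the $j$-line, their quotient has degree at most $\deg\om=d/12$. But $\theta(\tau+\frac12)^4/\theta(\tau)^4$ is a coordinate on $X_0(4)_k$, and has degree $d/6$ on $X(M)_k$. The quotient therefore has degree $pd/24>d/12$, a contradiction.

\emph{The case $p=2$, $\nu=0$.} Here $\phi=h_0\theta_{1,0}$, so $h_0=g/\varpi$ is a rational function on $X(M)_k$. It has no pole on $Y(M)_k$, because $\varpi$ is non-zero on each fibre. It has no pole at a cusp, because $\phi$ is holomorphic. So it is constant. Conversely, for odd $m$ and even $\mu$, the series $\theta_{m,\mu}$ arises from the level one form $\theta_{1,0}$ by the substitutions of Lemma \ref{lem:basic}. Hence it lies in $\cW_m$, and its expansions at all cusps are supported on $4nm=r^2$. This gives (2) and the stability in this case.

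\emph{The case $p=2$, $\nu=1$.} The derivative of $g$ along the fibres is zero, so locally $g=\alpha x^2+\beta$, where $\alpha=\phi(\tau,0)$ has weight one. Then
$$
G=a_1^2g+\alpha\varpi^2=a_1^2\beta+\alpha a_3^2
$$
is a modular form of weight $7$. As $G\phi_{-2,1}^2$ is a holomorphic Jacobi form, $G$ has $q$-order at least $1/2$ at every cusp. So $G^2/\Delta-\alpha^2$ is holomorphic of weight $2$. It is divisible by $a_1^3$, hence zero. Since $M$ is odd, $\Delta$ is not a square in $k((q^{1/M}))$. Thus $\alpha=G=0$ and $g=0$.
\end{proof}

\section{Borcherds products and square classes}\label{sec:Borcherds}

In this section we show that the regular exponents of a form in $\cW_m$ lie in finitely many square classes. The letter $N$ denotes an auxiliary integer here.

We use two known results about weakly holomorphic vector-valued modular forms of weight $1/2$. First, the space of such forms for a Weil representation is spanned by forms with integral coefficients \cite{McG03}. Second, let $F$ be such a form for an even lattice of signature $(2,1)$, with integral coefficients and with constant term zero in the zero component. By \cite[Theorem 13.3]{Bor98} there is a meromorphic function on $\HH$, given near each cusp by an explicit product, whose orders are sums of coefficients of $F$ of negative exponent. It transforms with a unitary character under the automorphisms of the lattice which fix $F$. This character has finite order; see \cite{Bor00} or \cite[Theorem A]{HM20}.

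\begin{proposition}\label{prop:Borcherds}
Let $a,N\geq1$ with $p\nmid N$, and let $\ell\nmid2paN$ be a prime. Equip $D=\ZZ/2a\ZZ\oplus(\ZZ/N\ZZ)^2$ with the form $\ell(x^2/4a+jj'/N)$. Let $F$ be a weakly holomorphic form of weight $1/2$ for $\rho_D$ whose coefficients $c_F(s;x,j,j')$ lie in $\Lambda$, and lie in $p\Lambda$ for $s<0$. Put
$$
C_F(x,y)=\sum_{j\bmod N}e(jy/N)\,c_F(\ell x^2/4a;x,j,0).
$$
Then $\sum_{xy=n}x\leg y\ell C_F(x,y)\equiv0$ for every $n\geq1$.
\end{proposition}

\begin{proof}
By the first result, the coefficients of $F$ have bounded denominators in a cyclotomic field unramified at $p$. After multiplying by a unit of $\Lambda$, they are algebraic integers, divisible by $p$ for $s<0$. Expanding in an integral basis of the field, we reduce to the case where the coefficients lie in $\ZZ$.

\emph{Step 1: the twist.} Let $L=\ZZ^3$ with $Q(x,y,z)=ax^2+Nyz$. The discriminant form of $(L,\ell Q)$ is $D\oplus(L/\ell L,Q/\ell)$. The isotropic vectors are the multiples of $\lambda(s,t)=(st,-as^2,t^2/N)$, and
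$$
\big(\lambda(s,t),\lambda(s',t')\big)=-a(st'-s't)^2.
$$
Through its action on $(s,t)$, the group $\SL_2$ acts on $L\otimes\ZZ[1/2aN]$ by isometries. Define $\chi$ on $L/\ell L$ by $\chi(c\lambda(s,t))=\leg{-ac}\ell$ on non-zero isotropic vectors, and by $\chi=0$ elsewhere. It is invariant under this action, and $\chi(0,b,0)=\leg b\ell$.

The Fourier transform of $\chi$ at $\mu$ is a constant times
$$
\sum_{c\bmod\ell}\leg c\ell\sum_{s,t\bmod\ell}e\big(-c\,(\lambda(s,t),\mu)/\ell\big).
$$
The binary form $(\lambda(s,t),\mu)$ has discriminant $4aQ(\mu)$. If its rank is $0$ or $2$, the inner sum does not depend on $c\neq0$, and the total is zero. If its rank is $1$, the total is a constant times $\chi(\mu)$. So, in the Weil representation of $L/\ell L$, the vector $\chi$ is an eigenvector of $S$ and is fixed by $T$. Since $T$ generates the abelianization of $\Mp_2(\ZZ)$, the vector $\chi$ is invariant.

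Choose a multiple $M_0\geq3$ of $N$, prime to $\ell$, such that $\Gamma(M_0)$ preserves $L$ and acts trivially on $L'/L$. Then $\Gamma(M_0)$ fixes the form $F\otimes\chi$ for the lattice $(L,\ell Q)$. Consider its Borcherds product at the isotropic vector $(0,1,0)$, with $\tau\in\HH$ corresponding to the line through $\lambda(\tau,1)$. Up to a constant it is $\Pi=q^\varrho\,\Pi_0$, where
$$
\Pi_0=\prod_{x\geq1}\ \prod_{j\bmod N}\ \prod_{b\bmod\ell}\big(1-e(j/N+b/\ell)q^x\big)^{\leg b\ell c_F(\ell x^2/4a;\,x,j,0)} .
$$
All orders of $\Pi$ on $\HH$ are divisible by $p$, so $\Pi^{1/p}$ is meromorphic on $\HH$. It transforms under $\Gamma(M_0)$ with a character of some finite order $d$. Put $g=\Pi^{d/p}$, with leading coefficient $1$. This is a rational function on $X(M_0)$ defined over $\QQ(e(1/\ell M_0))$.

\emph{Step 2: $d$ is prime to $p$.} Let $\sigma$ fix $e(1/M_0)$ and raise $e(1/\ell)$ to a non-residue power. Then $\Pi_0^\sigma=\Pi_0^{-1}$, so $gg^\sigma=q^{2d\varrho/p}$ is a modular function. This forces $\varrho=0$ and $g^\sigma=1/g$. Since $\sigma$ fixes the cusps, $g$ has order zero at each cusp.

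Suppose $p\mid d$. Then $\operatorname{div}g=pZ$ for a divisor $Z$ on $X(M_0)$. Let $\mathfrak l$ be a prime above $\ell$. Since $e(1/\ell)\equiv1\bmod\mathfrak l$ and $\sum_b\leg b\ell=0$, we have $\Pi_0\equiv1\bmod\mathfrak l$. As $\ell\neq p$, also $g\equiv1\bmod\mathfrak l$. The curve $X(M_0)$ has good reduction at $\mathfrak l$, so $g$ reduces to the constant $1$ by the $q$-expansion principle. Hence $Z$ specializes to the zero divisor. Reduction at $\mathfrak l$ is injective on the $p$-torsion of the Jacobian, so $Z$ is principal. Then $g$ is a $p$-th power on $X(M_0)$, contrary to the definition of $d$.

\emph{Step 3: the congruence.} Let $R$ be the local ring of $\QQ(e(1/\ell M_0))$ at any prime above $p$. The function $g$ is a quotient of two series with bounded denominators \cite[Section 6.2]{Shi71}, so it lies in the fraction field of $R[[q^{1/M_0}]]$. This ring is normal, and $g^p=\Pi_0^d$ is a unit in it. Hence $g$ is a unit in it. Since $p\nmid d$, it follows that $p$ divides
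$$
q\frac{d}{dq}\log\Pi_0=-\Big(\sum_{b\bmod\ell}\leg b\ell e(b/\ell)\Big)\sum_{x,y\geq1}x\leg y\ell C_F(x,y)q^{xy}.
$$
The Gauss sum is a unit of $\Lambda$, which completes the proof.
\end{proof}

\begin{proposition}\label{prop:support}
Let $\phi\in\cW_m$ have level $M$, and let $\ell\nmid2pmM$ be a prime. If the exponent $s$ of $c(n,r)$ is regular and $v_\ell(s)$ is odd, then $c(n,r)=0$.
\end{proposition}

\begin{proof}
We may assume $4ms=\ell^{2i+1}\alpha/\alpha'$ with $i\geq0$ and positive integers $\alpha,\alpha'$ prime to $p\ell$. Put $a=m\alpha\alpha'$ and $x_0=\ell^i\alpha$, so that $s=\ell x_0^2/4a$ and $p\nmid x_0$. Let $N$ be the prime-to-$p$ part of $4aM$. Split $(\ZZ/2a\ZZ,\ell x^2/4a)$ as $A\oplus A'$, with $A$ the $p$-part.

The groups $B$ and $A$ are cyclic of the same order. They are generated by the $p$-components of $r$ and $x_0$, and the quadratic forms take the value $s\bmod\ZZ_{(p)}$ on both generators. So there is an isometry $\iota:B\to A$ matching the generators. Let $r'\in B'$ and $x_0'\in A'$ be the other components, and put
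$$
f=\sum_{\beta\in B}h_{\beta+r'}\,\ee^{\iota\beta+x_0'},\qquad f^\gamma=\rho_{A\oplus A'}(\gamma)^{-1}f|_{1/2}\gamma .
$$
Thus $f=(\iota\otimes\pi)h$ for a linear map $\pi:\CC B'\to\CC A'$ with integral matrix. By \eqref{eq:hgamma},
$$
f^\gamma=\big(\iota\otimes\rho_{A'}(\gamma)^{-1}\pi\rho_{B'}(\gamma)\big)h^\gamma .
$$
The $p$-parts of the Weil representations have cancelled. Hence $f^\gamma$ has coefficients in $\Lambda$ and principal part in $p\Lambda$, and it depends only on the image of $\gamma$ in $\SL_2(\ZZ/N\ZZ)$.

Let $U=((\ZZ/N\ZZ)^2,\ell jj'/N)$. The vectors $w_{y,j'}=\sum_je(-jy/N)\ee^{(j,j')}$ are pairwise orthogonal, and $\rho_U$ permutes them as $\SL_2(\ZZ)$ permutes the columns $(y,-\ell j')^t$. The form
$$
F=\sum_{\gamma\in\SL_2(\ZZ/N\ZZ)}f^\gamma\otimes\rho_U(\gamma)^{-1}w_{1,0}
$$
satisfies the hypotheses of Proposition \ref{prop:Borcherds}. The number $C_F(x,y)$ is a coefficient of $\langle F,\ee^x\otimes w_{y,0}\rangle$. The orbit of $(1,0)^t$ consists of primitive columns, and its stabilizer is generated by $T$. Therefore
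$$
C_F(x,y)=0\quad\text{if }\gcd(y,N)>1,\qquad C_F(x_0,1)\equiv N^2c(n,r).
$$
For a unit $u$ modulo $N$, the automorphism $(j,j')\mapsto(uj,u^{-1}j')$ of $U$ replaces $C_F(x,y)$ by $C_F(x,uy)$. So $\sum_{xy=n'}x\leg y\ell C_F(x,uy)\equiv0$ for all $u$ and $n'$. By induction on $x$, we get $C_F(x,u)\equiv0$ for all $x$ prime to $p$. Now take $x=x_0$.
\end{proof}

\section{Jacobi forms of weight one and theta series}\label{sec:theta}

Fix $\phi\in\cW_m$ and a weak lift of level $M$, with theta vector $h$. We take $M$ divisible by the prime-to-$p$ part of $8m$, and let $P$ be $M$ times the $p$-part of $4m$. The components of $h$ have weight $1/2$ on $\Gamma(P)$. For $u\in(\ZZ/P\ZZ)^\times$, choose $\gamma\equiv\mat u00{u^{-1}}\bmod P$ and put
$$
\langle u\rangle h=\frac{\theta(\tau)}{\theta(\gamma\tau)}\,h(\gamma\tau).
$$
This is an action in which $-1$ acts trivially. Let $\chi_t$ be the character of $\QQ(\sqrt t)$. The transformation formula for theta series \cite[Proposition 2.1]{Shi73} gives $\langle u\rangle\theta(t\tau)=\chi_t(u)\theta(t\tau)$ if $4t\mid P$, and
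\begin{equation}\label{eq:diamond}
(h^\gamma)_{u\mu}=\chi_{-m}(u)\,(\langle u\rangle h)_\mu .
\end{equation}
By Proposition \ref{prop:support}, a regular exponent occurring modulo $p$ in some $\langle u\rangle h$ lies in $t\QQ^2$, for a squarefree $t>0$ with $4t\mid P$. Fix such a $t$. For regular $s\in t\QQ^2$, put
$$
\kappa(s,u)=\chi_t(u)\,c_{\langle u\rangle h}(s)\bmod p .
$$

\begin{lemma}\label{lem:local}
Let $\ell\neq p$ be a prime, and write $P=\ell^jP'$ with $\ell\nmid P'$. There is a bound $n_\ell$, equal to $0$ if $j=0$, such that
$$
\kappa(\ell^2s,u')=\kappa(s,u)\qquad\text{whenever } v_\ell(s)\geq n_\ell\text{ and }u'\equiv\ell u\bmod P' .
$$
\end{lemma}

\begin{proof}
Fix a regular $s\in t\QQ^2\cap P'^{-1}\ZZ$. We study the values $\kappa(\ell^{2i}s,u)$ for $i\geq0$. All bounds will depend only on $\ell$, $j$ and $t$, and by \eqref{eq:diamond} the argument applies equally to every $\langle u\rangle h$.

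For each of the other classes $t'$, choose a prime $\ell'\nmid2p\ell P$ at which $s$ is a unit and $\leg{tt'}{\ell'}=-1$. Delete from $h$ all terms $q^{s'}$ with $\leg{ts'}{\ell'}\neq1$. This changes the level only at the primes $\ell'$, and commutes with the operators $\langle u\rangle$ \cite[Lemma 3.6]{Shi73}. It preserves the values under study. So we may assume that all regular exponents of all $\langle u\rangle h$ modulo $p$ lie in $t\QQ^2$.

Let $\psi$ be the character of $\QQ_\ell/\ZZ_\ell$ which agrees with $e$ on $\ZZ[1/\ell]$, and give $\ZZ_\ell$ volume one. Represent $b\in\QQ_\ell/\ell^j\ZZ_\ell$ by an element of $P'\ZZ[1/\ell]$. Put $\gamma_0=\mat10{P'}1$, and let $H(b)$ be the coefficient of $q^s$ in $h(\tau+b)|_{1/2}\gamma_0$. Let $\alpha$ be a $\Lambda$-valued Schwartz function on $\QQ_\ell$. We claim that
\begin{equation}\label{eq:vanish}
\int\alpha(b)\psi(tby^2)\,db=0\ \text{ for all }y\in\QQ_\ell\quad\Longrightarrow\quad\int\alpha(b)H(b)\,db\equiv0 .
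\end{equation}
Indeed, the finite sum $\int\alpha(b)h(\tau+b)\,db$ then defines an element of $\cW_m^0$. This space is stable under $\gamma_0$ by Proposition \ref{prop:W0}. Since $\rho_B(\gamma_0)=\pm1$, the claim follows from \eqref{eq:hgamma}.

Next let $b=P'v/\ell^i$ with $\ell\nmid v$ and $i\geq\max(j,1)$, and put $u=\ell^i+P'^2v$. Choose $\mat u{b'}{\ell^iP'}d\in\SL_2(\ZZ)$ with $P\mid b'$. Then
$$
\begin{pmatrix}1&b\\0&1\end{pmatrix}\gamma_0=\begin{pmatrix}u&b'\\ \ell^iP'&d\end{pmatrix}\begin{pmatrix}\ell^{-i}&db-b'\\0&\ell^i\end{pmatrix}.
$$
The last matrix acts by $\tau\mapsto(\tau+w)/\ell^{2i}$ with $w\in P'\ZZ$. So $H(b)$ equals $\chi_t(u)c_{\langle u\rangle h}(\ell^{2i}s)$ times a factor which is independent of $h$ and $s$, and which is $\ell^{-i/2}$ times a root of unity. To identify this factor, replace $h$ by $\theta(t\tau)$ and $s$ by $0$. The constant term of $\theta(t(\tau+b))$ at the cusp $1/P'$ is proportional to the mean value of $e(ty^2/P')e(tby^2)$ over $y\in\ZZ$. After dividing $H$ by a constant which is a unit above $p$, we obtain
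\begin{equation}\label{eq:H}
H(b)\equiv G(b)\,\kappa(\ell^{2i}s,u),\qquad G(b)=\int_{\ZZ_\ell}\psi(tby^2)\,dy .
\end{equation}

\emph{The case $j=0$.} For $b\in\ZZ_\ell$ we have $G(b)=1$ and $H(b)\equiv\kappa(s,1)$. Choose $n_0\in\ZZ$ with $\leg{tn_0}\ell=-1$, and put $\alpha(b)=\psi(-n_0b)\one_{\ell^{-1}\ZZ_\ell}(b)$. It satisfies the hypothesis of \eqref{eq:vanish}, and in particular $\int\alpha G=0$. Thus \eqref{eq:vanish} and \eqref{eq:H} give $\kappa(s,1)=\kappa(\ell^2s,\ell)$, as required.

\emph{The case $j>0$.} Choose $i_0\geq j$ such that, for $v_\ell(b)\leq-i_0$, the Gauss sum $G(b)$ is a unit of $\Lambda$ and
\begin{equation}\label{eq:Gauss}
\int\psi(tby^2+yy')\,dy=G(b)\,\psi(-y'^2/4tb),
\end{equation}
the integral being over any sufficiently large ball. For $x=\ell^i\epsilon$ with $\epsilon\in\ZZ_\ell^\times$ and $i\geq i_0$, put
$$
\Phi(x)=\kappa(\ell^{2i}s,u),\qquad\text{where } u\equiv\ell^i\bmod P',\quad u\equiv P'/\epsilon\bmod\ell^j .
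$$
Then \eqref{eq:H} reads $H(b)\equiv G(b)\Phi(1/b)$. It suffices to show that $\Phi$ is constant on $\ell^{i_0+3}\ZZ_\ell\setminus\{0\}$.

Let $i\geq i_0$, and let $n_1,n_2\in\QQ_\ell$ be such that the balls $n_1+\ell^{-i}\ZZ_\ell$ and $n_2+\ell^{-i}\ZZ_\ell$ do not meet $t\QQ_\ell^2$. The function $\beta(x)=(\psi(n_1x)-\psi(n_2x))\one_{\ell^i\ZZ_\ell}(x)$ vanishes near $0$. So $\alpha(b)=\beta(1/b)|b|_\ell^{-2}/G(b)$ is a Schwartz function. By \eqref{eq:Gauss}, the Fourier transform of $y\mapsto\int\alpha(b)\psi(tby^2)\,db$ is
$$
y'\longmapsto\int\beta(x)\psi(-xy'^2/4t)\,dx,
$$
which is zero by the choice of $n_1$ and $n_2$. Now \eqref{eq:vanish} gives
\begin{equation}\label{eq:n1n2}
\int_{\ell^i\ZZ_\ell}\big(\psi(n_1x)-\psi(n_2x)\big)\Phi(x)\,dx=0 .
\end{equation}
The function $\Phi(\ell x)$ is of the same type as $\Phi$, being attached to $\ell^2s$ and some $\langle u\rangle h$. So for $i=i_0+1$, equation \eqref{eq:n1n2} also holds if the two balls do not meet $\ell t\QQ_\ell^2$.

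Fix $i=i_0+1$. If $v_\ell(n)\leq-i-3$, the ball $n+\ell^{-i}\ZZ_\ell$ lies in one square class. Each class differs from at least one of those of $t$ and $\ell t$, and some class differs from both. Hence \eqref{eq:n1n2} holds for all $n_1,n_2$ of valuation at most $-i-3$. Let $\varphi$ be a Schwartz function supported in $\ell^{i+2}\ZZ_\ell\setminus\{0\}$ with integral zero. Its Fourier expansion on $\ell^i\ZZ_\ell$ involves only such $n$, and the coefficients sum to $\varphi(0)=0$. Therefore $\int\varphi\Phi=0$, and $\Phi$ is constant on $\ell^{i+2}\ZZ_\ell\setminus\{0\}$.
\end{proof}

Choose a regular $s_0\in t\QQ^2$, which is a unit at all primes not dividing $P$, such that every regular element of $t\QQ^2\cap P^{-1}\ZZ$ is $s_0x^2$ for a positive integer $x$ prime to $p$. Since the class $t$ occurs, there is $\beta_0\in B$ with $Q(\beta_0)\equiv s_0\bmod\ZZ_{(p)}$. The solutions of $Q(\beta)\equiv s_0x^2\bmod \ZZ_{(p)}$ are $\pm x\beta_0$, and they are distinct exactly when $\nu>0$.

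\begin{proposition}\label{prop:periodic}
There is a function $\varphi_t:\ZZ\to kB'$, with period prime to $p$ and even if $\nu=0$, such that for all $x>0$ prime to $p$,
$$
c_h(s_0x^2)\equiv\begin{cases}\ee^{x\beta_0}\otimes\varphi_t(x)+\ee^{-x\beta_0}\otimes\varphi_t(-x),&\text{if }\nu>0,\\ \ee^{x\beta_0}\otimes\varphi_t(x),&\text{if }\nu=0.\end{cases}
$$
\end{proposition}

\begin{proof}
Let $M_1$ be a power of $M$ with $v_\ell(s_0M_1^2)\geq n_\ell$ for all $\ell\mid M$. Write $x=x_1x_2$ with $x_1=\gcd(x,M_1)$. Let $P_1$ be the part of $P$ supported at $p$ and at the primes dividing $M_1/x_1$. Removing the prime factors of $x_2$ one at a time by Lemma \ref{lem:local}, we find
$$
\kappa(s_0x^2,1)=\kappa(s_0x_1^2,u)\qquad\text{for every unit $u$ with }ux_2\equiv1\bmod P_1 .
$$
So $\Phi(x)=\kappa(s_0x^2,1)$ extends to an even function on $\ZZ\setminus p\ZZ$ with period $PM_1$.

The field $\QQ(\sqrt{-mt})$ equals $\QQ(\sqrt{r^2-4nm})$ for a regular pair $(n,r)$. It is therefore unramified at $p$, and its conductor divides $M$. If $u\equiv1\bmod MM_1$ and $p\nmid u$, then $h^\gamma=h$ in \eqref{eq:diamond} and $\chi_{-m}(u)\chi_t(u)=1$. Hence $\Phi(ux)_{u\mu}=\Phi(x)_\mu$. So the $\ee^{x\beta_0}$-component $\varphi_t(x)$ of $\Phi(x)$ depends only on $x$ modulo $MM_1$. We extend it periodically to $\ZZ$. The formulas follow because $\Phi$ is even.
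\end{proof}

We now introduce binary theta series. Equip an imaginary quadratic field $K$ with the form $Q(\xi)=m\xi\bar\xi$. For $R=\Lambda$ or $k$, let $\cS_K(R)$ be the span of the functions $\one_{L_p}\otimes\Psi'$ on the finite adeles of $K$, where
\begin{itemize}
\item $L_p\subset K_p$ is an even unimodular $\ZZ_p$-lattice containing $1$;
\item $\Psi'$ is an $R$-valued Schwartz function away from $p$ which, at each $\ell\neq p$, is invariant under translation by $\ZZ_\ell$ and is supported on $m(\xi+\bar\xi)\in\ZZ_\ell$.
\end{itemize}
Each $L_p$ contains a vector of unit norm, and is generated by any such vector over the maximal order. So the $\one_{L_p}$ are linearly independent over $k$. For $\Psi\in\cS_K(\Lambda)$, the theta series
$$
\Theta(\Psi)=\sum_{\xi\in K}\Psi(\xi)\,q^{m\xi\bar\xi}\zeta^{m(\xi+\bar\xi)}
$$
is a holomorphic Jacobi form of weight one, index $m$ and level prime to $p$. We call $\Psi$ \emph{symmetric} if $\Psi(\bar\xi)=\Psi(\xi)$.

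\begin{theorem}\label{th:theta}
For every prime $p$ and every $m\geq1$, each $\phi\in\cW_m$ is the reduction of a finite sum $\frac12\sum_K\Theta(\Psi_K)$, where the $\Psi_K\in\cS_K(\Lambda)$ are symmetric and $\sum_K\Psi_K(x)\in2\Lambda$ for all $x\in\QQ$.
\end{theorem}

\begin{proof}
Call such sums \emph{admissible}. They have coefficients in $\Lambda$, and every $\Theta(\Psi)$ is admissible. Lift each $\varphi_t$ to a periodic function with values in $\Lambda B'$, even if $\nu=0$. Let $\phi_t$ be the series with theta vector
\begin{equation}\label{eq:phit}
\sum_{x\in\ZZ}q^{s_0x^2}\,\ee^{x\beta_0}\otimes\varphi_t(x).
\end{equation}
It is a sum over $\xi=r/2m+x\sqrt{-s_0/m}$. The condition at $p$ is that $r$ has $B$-component $x\beta_0$. This defines an even $\ZZ_p$-lattice containing $1$, whose discriminant $-4ms_0$ is a unit. Hence $\phi_t$ is of the form $\Theta(\Psi)$.

We argue by induction on $m$. All of $\cW_m^0$ comes from admissible sums. In case (1) of Proposition \ref{prop:W0} this is the induction hypothesis. In case (2), $\theta_{m,\mu}$ is the reduction of the series given by \eqref{eq:phit} with $s_0=3m/4$ and the constant function $\ee^\mu$. So it suffices to find an admissible sum with the same regular coefficients as $\phi$. By Proposition \ref{prop:periodic}, we may take $\sum_t\phi_t$ if $\nu>0$, and $\frac12\sum_t\phi_t$ if $\nu=0$ and $p$ is odd.

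Let $p=2$ and $\nu=0$. Then $\frac12\sum_t\phi_t$ is admissible provided that $c=\sum_t\varphi_t(0)\equiv0$. To prove this congruence we may assume $m=1$, by \eqref{eq:reduce}. Let $\phi_*$ be given by \eqref{eq:phit} with $s_0=3/4$ and the constant function $1$. The sum $\frac12(\sum_t\phi_t-c\phi_*)$ is admissible. Subtracting its reduction from $\phi$ leaves an element of $\cW_1$ with
$$
h_1\equiv c\sum_{x>0\text{ odd}}q^{3x^2/4}\equiv c\,\eta(3\tau)^6 .
$$
By Lemma \ref{lem:two}, the weight $6$ form $c\,\eta(\tau)^6\eta(3\tau)^6$ is then divisible by the square of the Hasse invariant. But $\eta(\tau)^6\eta(3\tau)^6$ has no zeros outside the cusps in characteristic two. Hence $c\equiv0$.
\end{proof}

\section{Local invariants of Weil representations modulo $p$}\label{sec:invariants}

From now on $N$ is again the level, and $p\nmid N$. For $\ell\neq p$, the group $\SL_2(\ZZ_\ell)$ acts on the Schwartz functions on $K_\ell$ by the Weil representation. Upper unipotent matrices multiply by $\psi(bQ)$, diagonal matrices act by $\Psi(\xi)\mapsto\pm\Psi(u\xi)$, and $S$ acts by a normalized Fourier transform. This action is defined over $\Lambda$. The product of these local actions corresponds under $\Theta$ to the action of $\SL_2(\ZZ)$ on Jacobi forms.

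The group $\ZZ_\ell^2$ also acts, by translations by $\ZZ_\ell$ and by multiplication with the characters $\psi(bm(\xi+\bar\xi))$ for $b\in\ZZ_\ell$. Let $\Gamma_\ell$ be the closure of $\Gamma_0(N)$ in $\SL_2(\ZZ_\ell)$. We denote by $I_\ell(R)$ the module of $R$-valued Schwartz functions on $K_\ell$ invariant under $\Gamma_\ell\ltimes\ZZ_\ell^2$.

\begin{lemma}\label{lem:odd}
If $p$ is odd, then $I_\ell(\Lambda)\to I_\ell(k)$ is surjective for every $\ell\neq p$.
\end{lemma}

\begin{proof}
We can average over normal pro-$\ell$ subgroups, so we may ignore $\ZZ_\ell^2$. If $\ell\mid N$, then $\Gamma_\ell$ is the product of a normal pro-$\ell$ subgroup and a finite diagonal group. Invariance under the latter consists of conditions $\Psi(u\xi)=\pm\Psi(\xi)$. These are preserved if we lift the values by a section $k\to\Lambda$ which commutes with $-1$.

Let $\ell\nmid N$. If $\ell$ splits in $K$, a partial Fourier transform identifies the representation with the permutation representation on $\QQ_\ell^2$, and we lift the values again. Otherwise $Q$ is anisotropic, and $L=\{\xi:Q(\xi)\in\ZZ_\ell\}$ is a lattice. An invariant function and its Fourier transform are supported on $L$. So the function is invariant under translation by the dual lattice $L'\supset L$. It is therefore zero unless $L'=L$. In that case it is a multiple of $\one_L$, which is invariant over $\Lambda$.
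\end{proof}

\begin{lemma}\label{lem:even}
Let $p=2$ and let $\ell$ be odd. A basis of $I_\ell(k)$ is formed by the $\one_L$, where $L\subset K_\ell$ runs over the even lattices containing $1$, of level dividing $N$, for which $\ell^{-1}L$ is not even.
\end{lemma}

\begin{proof}
These functions are invariant, because signs are trivial in $k$. Let $\Psi\in I_\ell(k)$. It is supported on $Q\in\ZZ_\ell$, and is invariant under $\ZZ_\ell^\times$ and under translation by an even lattice $L_0\ni1$. So it is a combination of the characteristic functions of the lattices $\ZZ_\ell\xi+L_0$ and $\ell\ZZ_\ell\xi+L_0$, with $\xi$ in its support. These lattices are even. If $\ell^{-1}L$ is even, we use
$$
\ell\,\one_L=\sum_{L\subsetneq L_1\subsetneq\ell^{-1}L}\one_{L_1}-\one_{\ell^{-1}L}
$$
to pass to larger even lattices. Hence $\Psi=\sum a_L\one_L$, where each $L$ is even and contains $1$, and $\ell^{-1}L$ is not even.

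Consider any non-empty sum of this kind with all $a_L\neq0$, and let $\ell^J$ be the largest level occurring. A lattice $L$ of that level is isometric to $\langle u_1\ell^\epsilon,u_2\ell^J\rangle$, with units $u_1,u_2$ and $\epsilon\in\{0,1\}$. Here $\epsilon$ is determined by $J$ and the discriminant of $K_\ell$. Choose $\xi\in L'$ with $v_\ell(Q(\xi))=-J$. Then $L'=\ZZ_\ell\xi\oplus(L'\cap\xi^\perp)$, and the second summand is determined by $\xi$ and $\epsilon$. So $\xi$ lies in the dual of no other lattice of the sum, and the Fourier transform of the sum is non-zero at $\xi$. This proves linear independence. It also gives $\ell^J\mid N$ for $\Psi$, whose Fourier transform is supported on $NQ\in\ZZ_\ell$.
\end{proof}

We call a form \emph{singular} if its expansion is supported on $4nm=r^2$. Write $m=m_0f^2$ with $m_0$ squarefree. If $m_0\mid N$, let $A$ be the largest integer with $m_0A^2\mid\gcd(m,N)$.

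\begin{lemma}\label{lem:singular}
Let $p=2$. If $m_0\nmid N$, no non-zero singular form in $\cW_m$ is invariant under $\Gamma_1(N)$. If $m_0\mid N$, the singular $\Gamma_1(N)$-invariant forms are
$$
\sigma_c=\sum_{x\in\ZZ}c(x)\,q^{m_0x^2}\zeta^{2m_0fx},\qquad c:\ZZ/A\ZZ\to k,
$$
and $\mat{*}{*}{*}{d}\in\Gamma_0(N)$ acts on them by $c(x)\mapsto c(dx)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:W0} we may assume that $m$ is odd. The singular forms then make up $\cW_m^0\cong kB'$. They have weak lifts with theta vectors $h_*\otimes c$, where $h_*\equiv\ee^0$ is fixed. By \eqref{eq:hgamma} and the stability of $\cW_m^0$, the group $\SL_2(\ZZ)$ acts on $c$ by $\rho_{B'}^{-1}$ times a character. The character is trivial on $T$, hence trivial.

View $c$ as a function on $m^{-1}\ZZ/\ZZ$, with quadratic form $-my^2$. The closure of $\Gamma_1(N)$ in each $\SL_2(\ZZ_\ell)$ is topologically generated by $T$ and $ST^NS^{-1}$. So $c$ is invariant exactly when it is supported on $my^2\in\ZZ$ and its Fourier transform is supported on $Nmy^2\in\ZZ$. Put $i=v_\ell(m)$ and $j=v_\ell(N)$. At $\ell$, the conditions say that $c$ is supported on $\ell^{-\lfloor i/2\rfloor}\ZZ_\ell$ and is periodic under $\ZZ_\ell+\ell^{\lfloor(j-i)/2\rfloor}\ZZ_\ell$. This forces $c=0$ if $i$ is odd and $j=0$. Otherwise it gives the stated description, with $y=x/f$. Diagonal matrices act by scaling the argument.
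\end{proof}

\section{Dimension formulas and vanishing}\label{sec:dimension}

Let $\phi\in J_{1,m}(N;k)$, and represent it as in Theorem \ref{th:theta}. For $\xi\in K\setminus\QQ$, the reduction of $\Psi_K(\xi)$ is the coefficient $c(m\xi\bar\xi,m(\xi+\bar\xi))$ of $\phi$. Since $K\setminus\QQ$ is dense in the finite adeles of $K$, the form $\phi$ determines the reductions $\Psi_K^\phi\in\cS_K(k)$. They all vanish exactly when $\phi$ is singular. Comparing $\phi$ with $\phi|\gamma$ shows that they are $\Gamma_0(N)$-invariant. By strong approximation,
\begin{equation}\label{eq:tensor}
\Psi_K^\phi\in\bigoplus_{L_p}\one_{L_p}\otimes\bigotimes_{\ell\neq p}I_\ell(k),
\end{equation}
where almost all factors are the characteristic functions of the maximal orders.

\begin{proof}[Proof of Theorem \ref{MTH2}]
Let $p\nmid2N$. By \eqref{eq:tensor} and Lemma \ref{lem:odd}, each $\Psi_K^\phi$ lifts to a $\Gamma_0(N)$-invariant $\Psi'_K\in\cS_K(\Lambda)$. Then $\frac12\sum_K\Theta(\Psi'_K)$ lies in $J_{1,m}(N;\Lambda)$ and reduces to $\phi$.

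Put $R_0=\ZZ[1/2N]$, and let $C^0$ be the flat $R_0$-module of weakly holomorphic forms on the affine moduli scheme of full level $4N$. Let $\partial:C^0\to C^1$ record the polar coefficients at all cusps, and the differences $\phi|\gamma-\phi$ for the $\gamma\in\GL_2(\ZZ/4N\ZZ)$ which are upper triangular modulo $N$. The module $C^1$ is flat, and $J_{1,m}(N;R)=\ker(\partial\otimes R)$ for every $R_0$-algebra $R$.

Since $\Lambda$ is faithfully flat over $\ZZ_{(p)}$, we have shown that $\ker\partial\to\ker(\partial\otimes\FF_p)$ is surjective. This means that the cokernel of $\partial$ has no $p$-torsion. As this holds for all $p\nmid2N$, the cokernel is flat. Hence $\ker\partial$ commutes with every base change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTH3}]
We may take $\KK=k$ and $p=2$. By Lemma \ref{lem:even}, the right side of \eqref{eq:tensor} has the basis $\one_L$, where $L\subset K$ runs over the even lattices containing $1$ with squarefree content and level dividing $N$. As $K$ varies, the pairs $(L,1)$ modulo complex conjugation are the elements of $\cL(m,N)$. Writing $\Psi_K^\phi=\sum a_L\one_L$, we obtain a linear map
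$$
J_{1,m}(N;k)\longrightarrow k^{\cL(m,N)},\qquad\phi\longmapsto(a_L),
$$
whose kernel consists of the singular forms.

The series $\theta_L=\Theta(\one_L)$ transforms under $\Gamma_0(N)$ with the quadratic character of $K$, whose discriminant $d_K$ divides $N$. So its reduction lies in $J_{1,m}(N;k)$. If $L\neq\bar L$, the reduction maps to the basis vector indexed by $L$. If $L=\bar L$, write $L\cap\QQ=(g(L)/f)\ZZ$. The reduction is then the non-zero singular form $\sigma_c$ with $c=\one_{g(L)\ZZ}$.

If $m_0\nmid N$, Lemma \ref{lem:singular} shows that the kernel is zero and that no $L$ equals $\bar L$. The dimension is then $|\cL(m,N)|$, as claimed. Assume now that $m_0\mid N$. By the same lemma, the dimension of the kernel is the number of divisors of $A$, and $g(L)\mid A$ whenever $L=\bar L$.

Every pair $(K,g)$ with $d_K\mid N$ and $g\mid A$ arises from some $L=\bar L$. At $2$, take $f^{-1}$ times the maximal order. At odd $\ell$, take $\ZZ_\ell(g/f)\oplus\ZZ_\ell\,y\sqrt{d_K}$, with $y$ chosen so that $v_\ell(my^2d_K)\in\{0,1\}$. Hence the linear forms
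$$
b_{K,g}=\sum_{L=\bar L\subset K,\ g(L)\mid g}a_L\qquad(d_K\mid N,\ g\mid A)
$$
are linearly independent.

It remains to decide when a vector $(a_L)$ supported on the lattices $L=\bar L$ is in the image. By Theorem \ref{th:theta}, it is necessary that $\sum a_L\one_L$ vanishes on $\QQ$, that is,
\begin{equation}\label{eq:cond1}
\sum_Kb_{K,g}=0\qquad\text{for all }g\mid A .
\end{equation}
Assume this. Lift the $a_L$ to $\Lambda$, and let $\phi_a\in\cW_m$ be the reduction of $\frac12\sum a_L\theta_L$. The vector is in the image exactly when $\phi_a$ becomes $\Gamma_0(N)$-invariant after adding a singular form. Write $\leg d\ell=(-1)^{\epsilon_\ell(d)}$ with $\epsilon_\ell(d)\in\FF_2$. For $\gamma=\mat{*}{*}{*}{d}\in\Gamma_0(N)$ we have
$$
\phi_a|\gamma-\phi_a=\sigma_{c_d},\qquad c_d(x)=\sum_Kb_{K,\gcd(x,A)}\sum_{\ell\mid d_K}\epsilon_\ell(d).
$$
In particular, the singular form to be added must be $\Gamma_1(N)$-invariant. By Lemma \ref{lem:singular}, the question is whether $d\mapsto c_d$ is a coboundary for the action of $(\ZZ/N\ZZ)^\times$ on the functions on $\ZZ/A\ZZ$. By Shapiro's lemma, this holds exactly when $c_d(x)=0$ whenever $d$ fixes $x$.

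If $\gcd(x,A)=g$, the stabilizer of $x$ is given by $d\equiv1\bmod A/g$. On this group, the $\epsilon_\ell$ with $\ell\mid A/g$ vanish and the other $\epsilon_\ell$ with $\ell\mid N$ are linearly independent. So the image is defined by \eqref{eq:cond1} together with
\begin{equation}\label{eq:cond2}
\sum_{K:\ \ell\mid d_K}b_{K,g}=0\qquad\text{for all }g\mid A\text{ and all primes }\ell\mid N,\ \ell\nmid A/g .
\end{equation}

Fix $g$ and put $b=A/g$. If $\delta(N)=1$, there is no field $K$, and the conditions are empty. Let $\delta(N)=0$. The fields $K$ correspond to the points $(x_\ell)\in\FF_2^{\omega(N)}$ of the affine hyperplane $\sum_{\ell\equiv3\,(4)}x_\ell=1$. The conditions \eqref{eq:cond1} and \eqref{eq:cond2} correspond to the functions $1$ and $x_\ell$, $\ell\nmid b$, on this hyperplane. These functions satisfy one linear relation if $\delta(b)=1$, and none otherwise. So the conditions have rank $1+\omega(N)-\omega(b)-\delta(b)$. Adding the dimensions of the kernel and the image gives the formula.
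\end{proof}

\begin{proof}[Proof of Theorem \ref{MTH1}]
If $\operatorname{char}\KK\neq2$, all assertions follow from Theorem \ref{MTH2} and the criteria (A) and (B). If $\operatorname{char}\KK=2$, then $J_{1,1}(N;\KK)\neq0$ by Lemma \ref{lem:two}, which settles (1) and (2). Since $\cL(m,1)$ is empty, Theorem \ref{MTH3} shows that $J_{1,m}(1;\KK)$ has dimension one if $m=f^2$, and zero otherwise. In the first case it contains $\theta_{1,0}(\tau,fz)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:integral}]
Let $\phi$ be the given form. By flat base change it is a complex combination of forms over $\ZZ$. Since $J_{1,m}(1)=0$, a form is determined by its polar part, so $\phi$ is defined over $\QQ$. As in \cite{SWW26}, let $d\geq1$ be minimal such that $d\phi$ is defined over $\ZZ$. If a prime $p$ divides $d$, then $d\phi$ reduces to a non-zero element of $J_{1,m}(1;\FF_p)$. By Theorem \ref{MTH1}(3), this element has non-zero constant term. But $\phi$ has odd weight, so it is odd in $z$ and $c(0,0)=0$. Hence $d=1$.
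\end{proof}

\end{document}
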